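\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\K}{\mathbb K}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{\Large\bf GREEN FUNCTIONS WITH SINGULARITIES GIVEN BY SMOOTH AND DEFINABLE WEIGHTS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
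\maketitle

\begin{abstract}\noindent
For a continuous function $w\ge0$ on a complex manifold, let $G_w$ be the supremum of the negative plurisubharmonic functions $u$ with $u\le\log w+O(1)$ locally. Rashkovskii and Sigurdsson proved that $G_w$ obeys the same bound when $w=|\psi|$ for a holomorphic map $\psi$. We remove the assumption of holomorphy. If $\log w$ is plurisubharmonic up to a bounded term, it is enough that $\psi$ be $C^\infty$, or that $w$ be definable in a polynomially bounded o-minimal structure. Without plurisubharmonicity, it is enough that $\psi$ be quasianalytic, or continuous and subanalytic. The conditions $C^\infty$, polynomially bounded and quasianalytic are sharp. The disc formula and the product property extend to all these weights.
\end{abstract}

\section{Introduction}

Let $u$ be a negative plurisubharmonic function on a complex manifold $X$, for instance $u=\log|f|$ with $f$ holomorphic and $|f|\le1$. A Schwarz lemma converts information on the rate at which $u$ tends to $-\infty$ into a bound that does not depend on $u$. Suppose that the rate is prescribed by a function $w\ge 0$, so that
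\begin{equation}\label{eq:basic}
u\le\log w+O(1)\quad\text{locally on }X.
\end{equation}
The best bound is then the supremum $G_w$ of all such $u$, and the basic question is whether $G_w$ itself satisfies (\ref{eq:basic}).

When $w$ is the distance to a point, $G_w$ is the pluricomplex Green function \cite{Kl} and the answer is yes. It is also yes when $\log w$ is plurisubharmonic, has isolated poles and is maximal outside them; see Zahariuta \cite{Za} and Rashkovskii \cite{R1}. Rashkovskii and Sigurdsson \cite{RS} treated the weights $w=|\psi|$, where the components of $\psi$ generate the ideal sheaf of a complex subspace $A$. Their main result, \cite[Th.~2.5]{RS}, says that the Green function $G_A=G_w$ satisfies (\ref{eq:basic}). They also proved a disc formula and a product property for $G_A$.

The same envelopes were studied on compact manifolds by Ross and Witt Nystr\"om \cite{RWN}. Darvas, Di Nezza and Lu \cite{DDL1} call a singularity \emph{model} if it is shared by its envelope, and they showed that this is the condition needed for solving Monge--Amp\`ere equations with prescribed singularity type. The theorem of \cite{RS} supplies the standard examples; see \cite[Prop.~5.24]{DDL2}. For more recent work on analytic singularities, see \cite{Mc} (regularity) and \cite{DP} (maximality).

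For wider classes of weights, estimates are known with a loss in the exponent. If $\log w$ is plurisubharmonic and $w$ is H\"older continuous, then Demailly's approximation \cite{De} gives
$$
G_w\le(1-\eps)\log w+C_\eps
$$
locally, for every $\eps>0$. This is the mechanism behind the tame weights of Boucksom, Favre and Jonsson \cite{BFJ} and the approximately model singularities of \cite[Section~5]{R2}. The valuative criterion \cite[Th.~5.12]{BFJ} has no such loss, but it assumes an isolated maximal singularity.

We show that the loss can be removed without holomorphy or maximality. A holomorphic map $\psi$ has two features that a general smooth map lacks: $\log|\psi|$ is plurisubharmonic, and $\psi$ belongs to a quasianalytic class. Either feature alone turns out to imply the theorem of \cite{RS}, while the theorem fails for general smooth maps. In the plurisubharmonic case, the norm may moreover be replaced by any continuous function definable in a polynomially bounded o-minimal structure. Singularities which do not come from any ideal sheaf occur even when $w$ is a real polynomial and $\log w$ is plurisubharmonic.

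The results are stated in Section~2, and Section~3 collects three lemmas. Section~4 describes the potentials in the plane whose circular means are controlled by a definable function. In Section~5 we use this to treat plurisubharmonic weights by induction on the dimension. The idea is that the logarithmic energy along a family of parallel lines gives a weight of the same kind in one variable fewer. Section~6 deals with weights that are not plurisubharmonic. The disc formula and the product property are proved in Section~7, and Section~8 contains the examples.

\section{Definitions and main results}

Manifolds are connected, $\PSH^-(X)$ is the class of non-positive plurisubharmonic functions on $X$, including $-\infty$, and $\nu_u(a)$ is the Lelong number of $u$ at $a$. The unit disc and circle are $\D$ and $\T$. We write $f\lesssim g$ if $f\le Cg$ for a constant $C$, and $f\asymp g$ if $f\lesssim g\lesssim f$.

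\begin{definition}
A \emph{weight} on $X$ is a continuous function $w:X\to[0,\infty)$. The class $\F_w$ consists of the $u\in\PSH^-(X)$ satisfying (\ref{eq:basic}), and the \emph{Green function} of $w$ is $G_w=\sup\{u;\ u\in\F_w\}$.
\end{definition}

For o-minimal structures on the real field we refer to \cite{DM}; definitions may use real parameters. A structure is \emph{polynomially bounded} if each definable function of one variable is $O(t^N)$ at $+\infty$ for some $N$. The semialgebraic sets form such a structure. It remains o-minimal and polynomially bounded when restricted analytic functions and all real powers are added.

A logarithmically convex sequence $(L_k)$ with $L_0=1$ defines a \emph{Denjoy--Carleman class}, by the local bounds $|\partial^\kappa f|\le C^{|\kappa|+1}|\kappa|!\,L_{|\kappa|}$. The class is a ring containing the real analytic functions. It is \emph{quasianalytic} if it has no non-zero flat germ.

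\begin{definition}
A weight $w$ is \emph{admissible} if every point has a coordinate neighbourhood in which one of the following holds.
\begin{description}
\item{(A)} $w\asymp W\circ\psi\asymp e^\varphi$, where $\psi$ is a $C^\infty$ map into some $\R^l$, the function $W:\R^l\to[0,\infty)$ is continuous and definable in a polynomially bounded o-minimal structure, and $\varphi$ is plurisubharmonic.
\item{(B)} $w\asymp|\psi|$, where $\psi$ is a map into some $\R^l$ which either belongs to a quasianalytic Denjoy--Carleman class or is continuous and subanalytic.
\end{description}
\end{definition}

The norms of local generators of a coherent ideal sheaf, glued by a partition of unity, give a weight satisfying both (A) and (B). By the \L ojasiewicz inequality \cite{BM1}, \cite{DM}, every admissible weight satisfies locally, for some $\alpha>0$,
\begin{equation}\label{eq:holder}
w(x)\lesssim w(x')+|x-x'|^\alpha .
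\end{equation}

If $\omega$ is a weight near $a\in\C$, we let $\ord_a\omega$ be the supremum of the numbers $\tau\ge0$ such that $\omega(\chi(t))=O(t^\tau)$ as $t\to0+$ for some local biholomorphism $\chi$ with $\chi(0)=a$. If $\omega$ is the norm of a holomorphic map, this is the multiplicity of its zero.

\begin{theorem}\label{th:main}
If $w$ is an admissible weight on $X$, then $G_w\in\F_w$. More precisely, there are constants $C_K$, depending only on $w$ and the compact set $K\subset X$, such that the following are equivalent for $u\in\PSH^-(X)$:
\begin{description}
\item{\rm(i)} $u\in\F_w$;
\item{\rm(ii)} $\nu_{u\circ f}(0)\ge\ord_0(w\circ f)$ for every holomorphic map $f:\D\to X$;
\item{\rm(iii)} $u\le\log w+C_K$ on every compact set $K$.
\end{description}
\end{theorem}

The hypotheses are sharp in the following sense.

\begin{theorem}\label{th:sharp}
{\rm(a)} Given an o-minimal structure, we have $G_w\in\F_w$ for all definable weights with $\log w$ plurisubharmonic if and only if the structure is polynomially bounded.

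{\rm(b)} Given a Denjoy--Carleman class and $n\ge2$, we have $G_{|\psi|}\in\F_{|\psi|}$ for all maps $\psi$ of this class on domains in $\C^n$ if and only if the class is quasianalytic.

{\rm(c)} For every finite $k$ there is a weight $w\in C^k(\D)$ with $\log w$ subharmonic and $G_w\notin\F_w$.
\end{theorem}

Part (b) shows that plurisubharmonicity cannot be omitted from (A). We do not know whether it can be omitted when $\psi$ is the identity, except for subanalytic $W$.

If we add local potentials of $\theta$ and apply (iii) in finitely many charts, we obtain new model singularities.

\begin{corollary}
Let $\theta$ be a smooth closed real $(1,1)$-form on a compact complex manifold. Let $\varphi$ be $\theta$-plurisubharmonic, with $e^\varphi\asymp W\circ\psi$ locally for some $W$ and $\psi$ as in {\rm(A)}; for example, let $e^{c\varphi}$ be $C^\infty$ for some $c>0$. Then the supremum of all $\theta$-plurisubharmonic $u\le0$ with $u\le\varphi+O(1)$ equals $\varphi+O(1)$.
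\end{corollary}

The next two results extend Theorems 2.6 and 2.7 of \cite{RS}. A \emph{closed disc} is a holomorphic map from a neighbourhood of $\overline\D$ to $X$.

\begin{theorem}\label{th:disc}
If $w$ is an admissible weight on $X$, then
$$
G_w(x)=\inf_f G_{w\circ f}(0)=\inf_f\sum_{a\in\D}\ord_a(w\circ f)\log|a|,
$$
where $f$ runs over the closed discs with $f(0)=x$, and terms of order zero are omitted.
\end{theorem}

\begin{theorem}\label{th:product}
Let $w_1$, $w_2$ be admissible weights on $X_1$, $X_2$, and let $w(x_1,x_2)=w_1(x_1)+w_2(x_2)$. Then
$$
G_w(x_1,x_2)=\max\{G_{w_1}(x_1),G_{w_2}(x_2)\}.
$$
\end{theorem}

\section{Lelong numbers, multiplier ideals and slices}

The lemmas in this section are essentially known. We prove them in the form we need.

\begin{lemma}\label{lem:lelong}
{\rm(a)} If $v$ is subharmonic near $0\in\C$ and $v(t)\le\tau\log t+O(1)$ as $t\to0+$, then $\nu_v(0)\ge\tau$.

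{\rm(b)} Let $D\subset\C^d$ be a bounded domain and $v\in\PSH^-(\D\times D)$. If $\nu_{v(\cdot,q)}(0)\ge\tau$ for all $q$ in a non-pluripolar set $S$, then $v(\zeta,q)\le\tau\log|\zeta|$ on $\D\times D$.
\end{lemma}

\begin{proof}
(a) After a dilation, $v$ is subharmonic near $\overline\D$. On the right half-plane, the function $v(e^{-s})+\tau\re s$ grows at most linearly, and it is bounded above on the real and imaginary axes. The Phragm\'en--Lindel\"of principle in the two quadrants shows that it is bounded above.

(b) Assume $v\not\equiv-\infty$, and let $\kappa$ be its generic Lelong number along $\{0\}\times D$. By Siu's decomposition \cite{Siu1}, $v'=v-\kappa\log|\zeta|$ is plurisubharmonic, and $v'\le0$ by the maximum principle. Suppose that $\kappa<\tau$. Then $v'\le(\tau-\kappa)\log|\zeta|$ for $q\in S$. Hence $v'\le(\tau-\kappa)|h(q)|\log|\zeta|$ for all $q$, where $h<0$ is the regularized relative extremal function of $S$ in $D$. So $v'$ has positive Lelong numbers all along $\{0\}\times D$, contrary to the choice of $\kappa$.
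\end{proof}

The next argument comes from \cite{De}; compare \cite[Section~5]{BFJ}.

\begin{lemma}\label{lem:ideal}
Let $\varphi\not\equiv-\infty$ be plurisubharmonic near $0\in\C^n$, and let $e^\varphi$ satisfy {\rm(\ref{eq:holder})} with $\alpha=1/N$. For every $k>nN$ there is a holomorphic map $H$ with $e^{k\varphi}\lesssim|H|\lesssim e^{(k-nN)\varphi}$ near $0$.
\end{lemma}

\begin{proof}
Let the components of $H$ generate the ideal of germs $f$ for which $|f|^2e^{-2k\varphi}$ is integrable. The first inequality is the lower bound in Demailly's approximation theorem. For small $r$, the mean value inequality on the ball $B(x,r)$ gives $|H(x)|\lesssim r^{-n}(e^{\varphi(x)}+r^{1/N})^k$. Take $r$ to be a small fixed multiple of $e^{N\varphi(x)}$, or let $r\to0$ if $\varphi(x)=-\infty$.
\end{proof}

The last lemma is a case of the slicing theory of Dinh and Sibony \cite{DS}.

\begin{lemma}\label{lem:slice}
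Let $B\subset\C^d$ be a ball and $\Phi,U\in\PSH(B\times\C)$, with $\Phi(z,y)$ pluriharmonic for $|y|>1/4$. Let $\mu_z$ be the Riesz measure of $\Phi(z,\cdot)$. Then $z\mapsto\int U(z,y)\,d\mu_z(y)$ is plurisubharmonic.
\end{lemma}

\begin{proof}
By monotone convergence we may assume that $U$ is smooth. If $\Phi$ is smooth too, then $dd^c$ of the integral is the direct image of the positive form $dd^cU\wedge dd^c\Phi$. In general, the integral equals $\frac1{2\pi}\int\Phi\,\Delta_y(\chi U)$, where $\chi(y)$ is a cut-off function equal to $1$ on $\D$. The standard regularizations of $\Phi$ decrease to $\Phi$ and agree with it for $|y|\ge1/2$. Since $\Delta_yU\ge0$, the corresponding integrals decrease to the given one.
\end{proof}

\section{Decomposition of planar potentials}

In this section and the next we fix a polynomially bounded o-minimal structure. Let $\K\subset\R$ be the field of those $\lambda$ for which $t\mapsto t^\lambda$ is definable. By Miller's theorem \cite{Mi}, a positive definable function of one variable is asymptotic at $0+$ to $ct^\lambda$ with $\lambda\in\K$.

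We also use the preparation theorem of van den Dries and Speissegger \cite{DSp}: \emph{if $Q(p,r)$ is definable, with $r\in\R$, then its domain is a finite union of definable sets, on each of which $Q(p,r)=c(p)|r-\theta(p)|^\lambda e(p,r)$ with $\lambda\in\K$ and $1/2\le e\le2$.}

\begin{lemma}\label{lem:pl}
Let $Q(p,r)>0$ be definable for $0<r\le1$, and let $M,C>0$. There are $k$, $C'$ and a finite set $\Lambda\subset\K$ containing $0$ and $1$ with the following properties. Let $h$ be non-decreasing and $M$-Lipschitz on $(-\infty,0]$, and suppose that for some $p$ we have $|h(s)-\log Q(p,e^s)|\le C$ for all $s$.
\begin{description}
\item{\rm(a)} The half-line can be divided into at most $k$ intervals, on each of which $h(s)-\lambda s$ has oscillation at most $C'$ for some $\lambda\in\Lambda$.
\item{\rm(b)} Let $\delta$ be the least positive element of $\Lambda$. If $h'\le\delta/2$ on $(-\infty,s_0)$, then $h(s_0)\le h(-\infty)+kC'$.
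\end{description}
\end{lemma}

\begin{proof}
By o-minimality, the fibres over $p$ of the sets in the preparation theorem consist of a bounded number of points and intervals. Cut each interval at $|\theta(p)|/2$ and $2|\theta(p)|$. On the lower part take the slope $0$, and on the upper part the slope $\lambda$. The middle part has length at most $\log4$ in the variable $s$, so the slope $0$ serves there as well. This proves (a).

For (b), intersect these intervals with $(-\infty,s_0]$. If $\lambda\le0$, then $h$ increases by at most $C'$ on the intersection. If $\lambda\ge\delta$, then the intersection has length at most $2C'/\delta$, and the same bound follows.
\end{proof}

By a \emph{potential of mass $M$} we mean a function $\phi(y)=\int\log|y-\zeta|\,d\mu(\zeta)$, where $\mu\ge0$ has compact support in $\C$ and mass $M$. Its mean over the circle $|y-a|=r$ is
$$
\phi[a,r]=\int\log\max\{r,|a-\zeta|\}\,d\mu(\zeta),
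$$
and
\begin{equation}\label{eq:mean}
M\log r\le\phi[a,r]\le\sup_{|y-a|\le r}\phi(y)\le\phi[a,r]+M\log2 .
\end{equation}
For two potentials of mass $M$ we put $\langle\phi,\phi'\rangle=\int\phi\,d\mu'$. This pairing is symmetric, so
\begin{equation}\label{eq:pair}
\phi_1=\phi_2+O(1),\quad\phi_1'=\phi_2'+O(1)\quad\Longrightarrow\quad
\langle\phi_1,\phi_1'\rangle=\langle\phi_2,\phi_2'\rangle+O(1),
\end{equation}
with uniform constants.

For $m_i\ge0$, $a_i\in\C$ and $b_i\ge0$, $1\le i\le q$, we put
\begin{align*}
P_{m,a,b}(y)&=\sum_i m_i\log\max\{|y-a_i|,b_i\},\\
E(m,a,b)&=\sum_{i,j}m_im_j\log\max\{|a_i-a_j|,b_i,b_j\}.
\end{align*}
Indices with $m_i=0$ are always ignored. Thus $P=P_{m,a,b}$ is the potential of the masses $m_i$ spread uniformly over the circles $|y-a_i|=b_i$. With errors depending only on $\sum m_i$, we have
\begin{equation}\label{eq:model}
P[y,r]=\sum_i m_i\log\max\{|y-a_i|,b_i,r\}+O(1),\qquad
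\langle P,P\rangle=E(m,a,b)+O(1).
\end{equation}

\begin{proposition}\label{prop:decomp}
Let $Q$, $M$, $C$ be as in Lemma~\ref{lem:pl}, with $M\in\K$. There are $q$ and a finite set $\M\subset\K^q$ of vectors, with non-negative entries of sum $M$, for which the following holds. Let $\phi$ be the potential of a measure of mass $M$ on $\{|\zeta|\le1/4\}$. Suppose that for each $y$ with $|y|\le1/2$ there is $p$ with
$$
|\phi[y,r]-\log Q(p,r)|\le C,\qquad 0<r\le1 .
$$
Then $\phi=P_{m,a,b}+O(1)$ on $\C$ for some $m\in\M$, $|a_i|\le2/5$ and $0\le b_i\le1$. The error is bounded in terms of $Q$, $M$ and $C$.
\end{proposition}

\begin{proof}
Lemma~\ref{lem:pl} applies to the convex functions $h_y(s)=\phi[y,e^s]$, and we may assume $M\in\Lambda$. For $|y|\ge1/2$, all the potentials that we shall compare equal $M\log|y|+O(1)$. So it is enough to compare them for $|y|\le1/2$.

\emph{Step 1: finitely many centres.} Choose sets $Z_1,Z_2\subset[-\frac14,\frac14]$ which contain the endpoints and have at most $2M/\delta+2$ points each, such that every vertical strip avoiding $Z_1$ and every horizontal strip avoiding $iZ_2$ has mass at most $\delta/2$. Put $Z=Z_1+iZ_2$ and $d(y)=\operatorname{dist}(y,Z)$. If $y\notin Z$, the disc of radius $d(y)/2$ about $y$ lies in a square parallel to the axes that misses $Z$. Its mass is therefore at most $\delta/2$, and Lemma~\ref{lem:pl}(b) gives
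$$
\phi(y)=\int\log\big(|y-\zeta|+d(y)\big)\,d\mu(\zeta)+O(1).
$$
This also holds, trivially, for $y\in Z$. Divide $\C$ into Borel sets $V_a$, $a\in Z$, on which $d(\zeta)=|\zeta-a|$. As $d$ is $1$-Lipschitz, $|y-\zeta|+d(y)\asymp\max\{|y-a|,|\zeta-a|\}$ for $\zeta\in V_a$. Hence
$$
\phi(y)=\sum_{a\in Z}g_a(\log|y-a|)+O(1),\qquad
g_a(s)=\int_{V_a}\max\{s,\log|\zeta-a|\}\,d\mu(\zeta).
$$

\emph{Step 2: finitely many radii.} Take the intervals given by Lemma~\ref{lem:pl}(a) for $h_a$. On each bounded interval, replace $g_a$ by its chord. On the unbounded one, replace it by the affine function with the same value at the endpoint and the same slope at $-\infty$. Call the result $\tilde g_a$, and define $\tilde h_a$ likewise. Both $g_a$ and $h_a-g_a$ are convex, so
$$
0\le\tilde g_a-g_a\le\tilde h_a-h_a\le2C'.
$$
The convex function $\tilde g_a$ equals $\mu(V_a)s$ for $s\ge0$. It is thus a sum of at most $k+1$ terms $m_i\max\{s,\log b_i\}$, with $m_i\ge0$ and $0\le b_i\le1$. We get $\phi=P_{m,a,b}+O(1)$, where $q$ is fixed and $m$ lies in the simplex $\Sigma=\{m\in\R^q;\ m_i\ge0,\ \sum m_i=M\}$.

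\emph{Step 3: finitely many masses.} Write $m_I=\sum_{i\in I}m_i$ for $I\subset\{1,\dots,q\}$. Given $m^0\in\Sigma$, consider those equations $m_I=\lambda$, $\lambda\in\Lambda$, which $m^0$ satisfies. Their solutions in $\K^q$ are dense among their real solutions. Since $0,M\in\Lambda$, there is a solution $m^*\in\Sigma\cap\K^q$. For $m$ in a neighbourhood of $m^0$ we then have
\begin{equation}\label{eq:round}
|m_I-m^*_I|\lesssim|m_I-\lambda|\qquad\text{for all $I$ and all }\lambda\in\Lambda,
\end{equation}
because either $m_I^*=\lambda$ or the right hand side is bounded away from zero. Cover $\Sigma$ by finitely many such neighbourhoods, and let $\M$ consist of the corresponding vectors $m^*$.

It remains to show that the vector $m$ from Step 2 may be replaced by $m^*$. Fix $y$ with $|y|\le1/2$, and put
$$
s_i=\log\max\{|y-a_i|,b_i\}\le0,\qquad \ell_m(s)=\sum m_i\max\{s,s_i\}.
$$
By (\ref{eq:model}), $\ell_m=h_y+O(1)$. Cut the intervals belonging to $h_y$ at the points $s_i$. On each of the resulting intervals, $\ell_m$ and $\ell_{m^*}$ have slopes $m_I$ and $m_I^*$ for some $I$, and $(m_I-\lambda)s$ has bounded oscillation for some $\lambda\in\Lambda$. By (\ref{eq:round}), $\ell_m-\ell_{m^*}$ has bounded oscillation there too. There are at most $k+q$ intervals, and both functions vanish at $0$. Letting $s\to-\infty$, we obtain $P_{m,a,b}(y)=P_{m^*,a,b}(y)+O(1)$.
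\end{proof}

\section{Upper bounds for plurisubharmonic weights}

For the induction we enlarge the class in (A). We only ask that $e^{\varphi(x)}$ can be recovered definably, down to the level $\eps$, from an approximate value of $\psi(x)$.

\begin{definition}
A plurisubharmonic function $\varphi\not\equiv-\infty$ near $0\in\C^n$ is \emph{moderate} if there are a $C^\infty$ map $\psi$ into some $\R^l$, a bounded positive definable function $W$ on $\R^l\times(0,1]$ and an integer $N\ge1$ such that, uniformly for $x$ near $0$ and $0<\eps\le1$,
\begin{equation}\label{eq:moderate}
W(p,\eps)\asymp e^{\varphi(x)}+\eps\qquad\text{whenever }|p-\psi(x)|\le\eps^N .
\end{equation}
\end{definition}

A function $\varphi\not\equiv-\infty$ as in (A) is moderate: since the function $W$ in (A) is locally H\"older, we can take $W(p,\eps)=W(p)+\eps$. Setting $W=1$ for $\eps>1$, we may use (\ref{eq:moderate}) for $\eps$ in any bounded range. Applying it at $x$ and $x'$ with $p=\psi(x')$, we see that $e^\varphi$ satisfies (\ref{eq:holder}) with $\alpha=1/N$.

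\begin{proposition}\label{prop:psh}
Let $\varphi$ be plurisubharmonic on a neighbourhood $\Omega$ of $0\in\C^n$ and moderate at $0$. There are a neighbourhood $\Omega'$ of $0$ and a constant $C$ such that every $u\in\PSH^-(\Omega)$ with $u\le\varphi+O(1)$ on $\Omega$ satisfies $u\le\varphi+C$ on $\Omega'$.
\end{proposition}

\begin{proof}
We use induction on $n$. If $n=0$, then $\varphi$ is a real number and $u\le0$, so the assertion is trivial. Let $n\ge1$. Below, only the constant $C_u$ depends on $u$.

\emph{Step 1: reduction to potentials.} Lemma~\ref{lem:ideal} gives a holomorphic germ $g\not\equiv0$ with $|g|\lesssim e^\varphi$. If $g(0)\ne0$, then $\varphi$ is bounded near $0$ and we are done. Otherwise we choose coordinates $x=(z,y)\in\C^{n-1}\times\C$ and replace $g$ by a Weierstrass polynomial in $y$, say of degree $d$. Let $g_j$ be its distinct irreducible Weierstrass factors.

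The complexified local algebra of the smooth map $(z,y)\mapsto(z,g^N)$ is spanned by $y^i\bar y^k$, $0\le i,k<Nd$. By Malgrange's preparation theorem \cite[Ch.~V]{Ma}, every smooth germ is a combination of these monomials whose coefficients are smooth functions of $(z,g^N)$. Therefore
\begin{equation}\label{eq:malgrange}
\psi(z,y)=\re\sum_{i,k<Nd}c_{ik}(z)y^i\bar y^k+O(|g(z,y)|^N)
\end{equation}
with smooth $c_{ik}$.

We dilate the variable $y$, keeping $g$ and $g_j$ monic, and choose a small ball $B$ about $0\in\C^{n-1}$. We may then assume that all these relations hold near $\overline B\times\{|y|\le2\}\subset\Omega$, that $\varphi\le-1$ there, and that the roots of $g(z,\cdot)$ lie in $|y|<1/16$. In particular, $\varphi$ is bounded for $1/10\le|y|\le2$. Let $\lambda_j$ be its generic Lelong number along the irreducible hypersurface $g_j=0$. For a large integer $M_0$, the function
$$
\hat\varphi=\begin{cases}
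\varphi,&|y|\le1/8,\\
\max\{\varphi,M_0\log|4y|\},&1/8\le|y|\le1/4,\\
M_0\log|4y|,&|y|\ge1/4,
\end{cases}
$$
is plurisubharmonic on $B\times\C$ and equals $\varphi+O(1)$ for $|y|\le2$. Let $\hat u=\max\{u-1,\hat\varphi\}$ for $|y|\le1/4$ and $\hat u=\hat\varphi$ elsewhere. By Siu's decomposition, the functions
$$
\Phi=\hat\varphi-M_0\log4-\sum\lambda_j\log|g_j|,\qquad
U=\hat u-M_0\log4-\sum\lambda_j\log|g_j|
$$
are plurisubharmonic on $B\times\C$, and $\Phi\le U\le\Phi+C_u$. We have to show that $U\le\Phi+C$ for $z$ near $0$.

Put $M=M_0-\sum\lambda_j\deg g_j$. We may assume $M>0$ and $M_0\ge d$. The slices $\Phi_z$ and $U_z$ are harmonic for $|y|>1/4$ and equal $M\log|y|+o(1)$ at infinity. So they are potentials of measures of mass $M$ on $\{|y|\le1/4\}$.

There is a point $z_0\in B$ such that $\prod g_j(z_0,\cdot)$ has simple roots and the Riesz measure of $\Phi_{z_0}$ has no atoms. Indeed, atoms can only occur at roots of $g$, and for $n=1$ we have removed the atom at the only root. For $n>1$, take a ball on which the roots $y_\nu(z)$ of $\prod g_j$ are simple and holomorphic. The generic Lelong number of $\Phi$ along $y=y_\nu(z)$ is zero. By Lemma~\ref{lem:lelong}(b), the points $z$ for which there is an atom at $y_\nu(z)$ form a pluripolar set.

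\emph{Step 2: the circular means of $\Phi_z$.} Let $c(z)$ be the list of the $c_{ik}(z)$ and of the coefficients of $g(z,\cdot)$ and the $g_j(z,\cdot)$. It is a smooth map into a Euclidean space. For $p$ in that space, let $\psi^p(y)$, $g^p(y)$, $g_j^p(y)$ be the polynomials with coefficients $p$; the first one corresponds to the main term in (\ref{eq:malgrange}).

Let $|p-c(z)|\le\eps^N\le1$ and $|y|\le2$, and put $\eps'=C_0(\eps+|g^p(y)|)$. Then $\eps'\asymp\eps+|g(z,y)|$, and $|\psi^p(y)-\psi(z,y)|\le(\eps')^N$ if $C_0$ is large. Since $|g|\lesssim e^\varphi$, the definable function $V(p,y,\eps)=W(\psi^p(y),\eps')$ satisfies
$$
V(p,y,\eps)\asymp e^{\hat\varphi(z,y)}+\eps .
$$
For $|a|\le1/2$ and $0<r\le1$, we put
$$
Q_0(p,a,r)=\sup_{|y-a|\le r}V(p,y,r^{M_0}),\qquad
Q_j(p,a,r)=r^{M_0}+\sup_{|y-a|\le r}|g_j^p(y)| .
$$
Suppose that $|p-c(z)|\le r^{M_0N}$. By (\ref{eq:mean}), $\log Q_0$ and $\log Q_j$ differ by $O(1)$ from the means of $\hat\varphi(z,\cdot)$ and $\log|g_j(z,\cdot)|$ over the circle $|y-a|=r$. In particular, if $a$ is a root of $g_j(z_0,\cdot)$, then $\log Q_0(c(z_0),a,r)/\log r\to\lambda_j$ as $r\to0$. Hence $\lambda_j\in\K$ and $M\in\K$. The function $Q=Q_0\prod_{j\ge1} Q_j^{-\lambda_j}$ is therefore definable, and
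\begin{equation}\label{eq:Q}
\Phi_z[a,r]=\log Q(p,a,r)+O(1)\qquad\text{whenever }|p-c(z)|\le r^{M_0N}.
\end{equation}
We take $p=c(z)$ and apply Proposition~\ref{prop:decomp}, with $(p,a)$ as the parameter. For every $z\in B$ it gives a triple $(m,a,b)$, depending on $z$, with $m\in\M$ and
\begin{equation}\label{eq:rep}
\Phi_z=P_{m,a,b}+O(1)
\end{equation}
uniformly in $z$. Let $\sigma$ be the least positive entry of the vectors in $\M$.

\emph{Step 3: the energy is moderate.} Put $\E(z)=\langle\Phi_z,\Phi_z\rangle$. This function is plurisubharmonic by Lemma~\ref{lem:slice}, and $\E(z)=E(m,a,b)+O(1)$ by (\ref{eq:pair}) and (\ref{eq:model}). Thus $\E(z)$ is finite exactly when all $b_i>0$. This is the case at $z_0$, where there are no atoms, so $\E\not\equiv-\infty$.

Let $S(p,r)$ be the set of triples $(m',a',b')$ with $m'\in\M$, $|a_i'|\le2/5$, $r\le b_i'\le1$ and
$$
|P_{m',a',b'}(y)-\log Q(p,y,r)|\le C_1\qquad\text{for }|y|\le1/2 .
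$$
Since $\M\subset\K^q$ is finite, these sets form a definable family. Any two triples in $S(p,r)$ have potentials that differ by $O(1)$ on $\C$, so their values of $E$ differ by $O(1)$. Put $b_i^r=\max\{b_i,r\}$. By (\ref{eq:model}), (\ref{eq:Q}) and (\ref{eq:rep}), we can fix $C_1$ so large that $(m,a,b^r)\in S(p,r)$ whenever $|p-c(z)|\le r^{M_0N}$.

Take an integer $L\ge\sigma^{-2}$ and consider the bounded definable function
$$
W_1(p,\eps)=\eps+\sup\big\{e^{E(m',a',b')};\ (m',a',b')\in S(p,\eps^L)\big\},
$$
where $\sup\emptyset=0$. If $|p-c(z)|\le\eps^{LM_0N}$ and $r=\eps^L$, then $W_1(p,\eps)\asymp\eps+e^{E(m,a,b^r)}$. If all $b_i\ge r$, then $b^r=b$. If some $b_i<r$, then, as every term of $E$ is non-positive,
$$
e^{E(m,a,b)}\le e^{E(m,a,b^r)}\le r^{\sigma^2}\le\eps .
$$
In both cases $W_1(p,\eps)\asymp e^{\E(z)}+\eps$. So $\E$ is moderate at $0\in\C^{n-1}$.

\emph{Step 4: conclusion.} By Lemma~\ref{lem:slice}, $z\mapsto\langle U_z,\Phi_z\rangle$ is plurisubharmonic on $B$. It is non-positive and at most $\E+MC_u$. The induction hypothesis gives a neighbourhood $B'$ of $0$, independent of $u$, on which
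\begin{equation}\label{eq:induct}
\langle U_z,\Phi_z\rangle\le\langle\Phi_z,\Phi_z\rangle+O(1).
\end{equation}

Fix $z\in B'$ with $\E(z)>-\infty$. In (\ref{eq:rep}) we replace each $b_i$ by a number in $[b_i,2b_i]$ whose distance from all the numbers $|a_j-a_i|$ is at least $b_i/(4q)$. Then (\ref{eq:rep}) still holds, and $P=P_{m,a,b}$ has uniformly bounded oscillation on each circle $\Gamma_i=\{|y-a_i|=b_i\}$. From (\ref{eq:pair}) and (\ref{eq:induct}) we get
$$
\sum_i m_i\big(U_z[a_i,b_i]-\Phi_z[a_i,b_i]\big)
=\langle U_z,P\rangle-\langle\Phi_z,P\rangle\le O(1).
$$
The differences on the left are non-negative and $m_i\ge\sigma$, so each of them is $O(1)$. By (\ref{eq:mean}), it follows that $U_z\le P+O(1)$ on $\bigcup\Gamma_i$. Outside these circles, $U_z-P$ is subharmonic, and it tends to $0$ at infinity. The maximum principle gives $U_z\le P+O(1)\le\Phi_z+C$ on $\C$.

Thus $U\le\Phi+C$ almost everywhere on $B'\times\C$. Both functions are plurisubharmonic, so the inequality holds everywhere there.
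\end{proof}

\section{Quasianalytic and subanalytic weights}

As in one of the two proofs in \cite{RS}, we make the weight monomial by desingularization. Here the desingularizing map $\pi$ is only smooth, so $u\circ\pi$ is no longer plurisubharmonic. We work with the partial Taylor polynomials of $\pi$.

\begin{proposition}\label{prop:monomial}
Let $w$ be a weight on the unit ball of $\C^n$ satisfying {\rm(\ref{eq:holder})}. Let $\pi:(\R^k,0)\to(\C^n,0)$ be a $C^\infty$ germ with $w\circ\pi\lesssim|x|^a:=\prod|x_i|^{a_i}$, where $a_i\ge0$. Then there are a neighbourhood of $0\in\R^k$ and a constant $C$ such that $u\circ\pi\le\log|x|^a+C$ in that neighbourhood, for every plurisubharmonic $u\le0$ on the ball satisfying condition {\rm(ii)} of Theorem~\ref{th:main}.
\end{proposition}

\begin{proof}
Condition (ii) for constant discs gives $u=-\infty$ where $w=0$. So we need only consider points with $|x|^a\ne0$. There are finitely many orderings of the coordinates, and we may assume that the numbers $r_j=|x_j|$ satisfy $r_1\ge\dots\ge r_k$.

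Put $\tau_j=a_j+\dots+a_k$ and $\eta=1/(k+2)$, and choose an integer $N\ge1$ with $N\alpha\ge\tau_1$. Let $T_j(x_1,\dots,x_{j-1},z_j,\dots,z_k)$ be the Taylor polynomial of $\pi$ of degree $N-1$ with respect to the last $k-j+1$ variables, centred at $0$. These variables may take complex values. Put $T_{k+1}=\pi$. Then $T_j$ is also the Taylor polynomial of $T_{j+1}$. After a dilation of $\R^k$ we may therefore assume that $|T_j|\le\eta$ and
\begin{equation}\label{eq:taylor}
|(T_{j+1}-T_j)(x_1,\dots,x_j,z_{j+1},\dots,z_k)|\le\eta\max\{|x_j|,|z_{j+1}|,\dots,|z_k|\}^N
\end{equation}
when all the variables have modulus at most $2$.

Fix $x$ with $r_1<1$. For $1\le j\le k$ write $x'=(x_1,\dots,x_{j-1})$, and for $0\le r<1$ put
$$
S_j(r)=\sup\big\{u(T_j(x',z)+\xi);\ |z_j|,\dots,|z_k|\le r,\ |\xi|\le(k+1-j)\eta r^N\big\}.
$$
By (\ref{eq:taylor}), $u(\pi(x))\le S_k(r_k)$ and $S_{j}(r_{j-1})\le S_{j-1}(r_{j-1})$ for $j\ge2$.

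The function $v(\zeta,q,\xi)=u(T_j(x',\zeta q)+\zeta^N\xi)$ is plurisubharmonic and non-positive for $|\zeta|<1$, $|q_i|<2$, $|\xi|<(k+1)\eta$. If $q$ is real and $t\to0+$, then
$$
w(T_j(x',tq)+t^N\xi)\lesssim w(\pi(x',tq))+t^{N\alpha}\lesssim t^{\tau_j}.
$$
The pairs $(q,\xi)$ with $q$ real form a non-pluripolar set. By (ii) and Lemma~\ref{lem:lelong}(b), $v-\tau_j\log|\zeta|$ is non-positive and extends subharmonically to $\zeta=0$, for all $q$ and $\xi$. It follows that $S_j(r)-\tau_j\log r$ is non-positive and non-decreasing. Hence $S_1(r_1)\le\tau_1\log r_1$, and
$$
S_j(r_j)\le S_{j-1}(r_{j-1})+\tau_j\log(r_j/r_{j-1}),\qquad j\ge2 .
$$
(If $r_j=0$, then $\tau_j=0$, the last term is omitted, and the inequality follows from the monotonicity of $S_j$.) Combining these inequalities, we get $u(\pi(x))\le\log|x|^a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Clearly (iii) implies (i), and (i) implies (ii) by Lemma~\ref{lem:lelong}(a). It remains to show that every point has a neighbourhood on which $u\le\log w+C$ for all $u$ satisfying (ii), with $C$ independent of $u$. This is trivial if $w$ vanishes identically near the point.

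Assume (B). There are a real manifold $Y$ and a proper $C^\infty$ map $\pi$ from $Y$ onto a neighbourhood of the point, such that locally on $Y$ either $w\circ\pi=0$ or $w\circ\pi\asymp|x|^a$ in suitable coordinates. In the quasianalytic case, this is the desingularization theorem of Bierstone and Milman \cite[Section~5]{BM2}, applied to $|\psi|^2$. In the subanalytic case, the graph of $\psi$ is a proper real analytic image of a manifold \cite[Th.~0.1]{BM1}, and we desingularize the real analytic function $|\psi|^2$ on that manifold. Proposition~\ref{prop:monomial} and compactness give the required bound.

Assume (A). Take a neighbourhood $\Omega$ of the point such that (A) and (\ref{eq:holder}), with $\alpha=1/N$, hold near the compact set $\overline\Omega$. Let $k>nN$. Near each point of $\overline\Omega$ take $H$ from Lemma~\ref{lem:ideal}. Since $w^k\lesssim|H|$, the function $ku$ satisfies (ii) for the weight $|H|$. By the case just proved, $ku\le\log|H|+O(1)$, and so
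$$
\frac{k}{k-nN}\,u\le\varphi+O(1)\quad\text{on }\Omega .
$$
Proposition~\ref{prop:psh} replaces $O(1)$, on $\Omega'$, by a constant independent of $u$ and $k$. We let $k\to\infty$.

Finally, (iii) and the continuity of $w$ show that the upper regularization of $G_w$ belongs to $\F_w$. It is therefore equal to $G_w$.
\end{proof}

\section{The disc formula and the product property}

A \emph{marked disc} is a closed disc $f$ together with finitely many distinct points $a_l\in\D\setminus\{0\}$ and rational numbers $0<\tau_l<\ord_{a_l}(w\circ f)$. Its \emph{value} is $\sum\tau_l\log|a_l|$. Let $e(x)\le0$ be the infimum of the values of the marked discs with centre $x$. By (\ref{eq:holder}), there is $N$ such that the marks remain valid for any disc that agrees with $f$ up to $O(|\zeta-a_l|^N)$ at each $a_l$.

The next proof follows the method of Poletsky \cite{P1} and Bu and Schachermayer \cite{BS}, as adapted to manifolds in \cite{LS} and \cite{Ro}. The marks are not stable under small perturbations, so we add an interpolation step that restores the jets exactly.

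\begin{lemma}\label{lem:envelope}
If $w$ satisfies {\rm(\ref{eq:holder})} locally, then $e$ is plurisubharmonic.
\end{lemma}

\begin{proof}
Recall that a Stein manifold embeds in some $\C^\nu$ as a holomorphic retract of an open set. The graph of a marked disc $f$ has a Stein neighbourhood in $\C\times X$ by \cite{Siu2}. Let $\iota$ be its embedding, and let $\Pi$ be the retraction followed by the projection to $X$. Take a polynomial $p$ with $p(0)=1$ and with zeros of order $N$ at the $a_l$. For $x$ near $f(0)$, the discs
$$
\zeta\mapsto\Pi\Big(\iota(\zeta,f(\zeta))+p(\zeta)\big(\iota(0,x)-\iota(0,f(0))\big)\Big)
$$
depend holomorphically on $x$, have centre $x$, and carry the same marks as $f$. In particular, $e$ is upper semicontinuous.

Let $h$ be a closed disc and $\theta$ a continuous function on $\T$ with $\theta>e\circ h$. It suffices to show that $e(h(0))\le\int_\T\theta$, where $\T$ has total measure $1$. By the construction above, we can find finitely many disjoint closed arcs $I_j$, whose union $I\ne\T$ has measure as close to $1$ as we wish, and holomorphic maps $F_j$ from neighbourhoods of $\overline\D\times I_j$ to $X$, as follows. We have $F_j(0,\eta)=h(\eta)$, and all the discs $F_j(\cdot,\eta)$ carry marks $(a_{jl},\tau_{jl})$, whose value $e_j$ is less than $\theta$ on $I_j$. One number $N$ serves for all these marks. We shall prove that
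\begin{equation}\label{eq:submean}
e(h(0))\le\sum_j|I_j'|\,e_j
\end{equation}
for any closed arcs $I_j'$ in the interiors of the $I_j$. This gives the lemma.

The set $K=(\{0\}\times\overline\D)\cup(\overline\D\times I)$ is polynomially convex. Together, $h$ and the $F_j$ define a map $F:K\to X$ that extends holomorphically near each point of $K$. By Poletsky's theorem \cite[Th.~3.1]{P2}, the graph of such a map has a Stein neighbourhood in $\C^2\times X$. So there are an open set $\Omega\subset\C^\nu$, a holomorphic map $\Pi:\Omega\to X$, and compatible liftings $\tilde h$, $\tilde F_j$, $\tilde F$ to $\Omega$.

Let $\lambda:\T\to[0,1]$ be continuous, supported in $I$ and equal to $1$ on the $I_j'$. Given $\delta>0$, Fej\'er's theorem yields a polynomial $R$ in $\zeta,\eta,\eta^{-1}$, divisible by $\zeta$, with
$$
|\tilde h(\eta)+R(\zeta,\eta)-\tilde F(\lambda(\eta)\zeta,\eta)|<\delta\quad\text{on }\overline\D\times\T .
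$$
For large $k$, $f_k(\eta)=\tilde h(\eta)+R(\eta^k,\eta)$ is a closed disc in $\C^\nu$ with centre $\tilde h(0)$. It lies within $2\delta$ of $\tilde F(K)$. This follows from uniform continuity for $|\eta|$ near $1$, and from $R(\eta^k,\eta)\to0$ elsewhere.

Call a point $b$ \emph{chosen} if $b^k=a_{jl}$ and $b/|b|\in I_j'$ for some $j,l$. Near such a point we use the coordinate $\zeta=\eta^k$, which ranges over a fixed small disc about $a_{jl}$. There $\eta=b/|b|+O(1/k)$, so $f_k$ differs from $\tilde F_j(\zeta,b/|b|)$ by at most $2\delta$ when $k$ is large. Hence their jets of order $N-1$ differ by $O(\delta)$.

Let $\beta(\zeta)=\zeta\prod(\zeta-a)^{N+1}$, where $a$ runs over the set of all $a_{jl}$. Consider the polynomials
$$
\beta_{b,i}(\eta)=\frac{\beta(\eta^k)}{\big(k(\eta/b-1)\big)^i},\qquad 2\le i\le N+1 .
$$
They vanish at $0$, to order $N+1$ at the other chosen points, and to order exactly $N+1-i$ at $b$. In the coordinate $\zeta$ they converge, as $k\to\infty$, to $\beta(\zeta)/(\log(\zeta/a_{jl}))^i$. We can therefore match all the jets exactly by adding to $f_k$ a combination of the $\beta_{b,i}$ with coefficients $O(\delta)$.

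Since $|\eta^k-b^k|\le k|\eta-b|$, we have $|\beta_{b,i}(\eta)|\lesssim(1+k|\eta-b|)^{-2}$ on $\overline\D$. The sum of these bounds over all $b$ is bounded independently of $k$. So the correction is at most $C\delta$, with $C$ independent of $k$ and $\delta$. For small $\delta$, the corrected disc lies in $\Omega$. Its image under $\Pi$ has centre $h(0)$ and carries the marks $(b,\tau_{jl})$.

There are $k|I_j'|+O(1)$ chosen points for each pair $j,l$, and they satisfy $\log|b|=k^{-1}\log|a_{jl}|$. Letting $k\to\infty$, we get (\ref{eq:submean}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:disc}]
For every closed disc $f$ with centre $x$, Lemma~\ref{lem:lelong}(a) and the Poisson--Jensen formula give
$$
G_w(x)\le G_{w\circ f}(0)\le\sum_a\ord_a(w\circ f)\log|a| .
$$
It is thus enough to prove that $e\le G_w$. Let $f$ be a closed disc and $\tau$ a rational number with $0<\tau<\ord_0(w\circ f)$. Composing $f$ with automorphisms of $\D$, we see that $e(f(\zeta))\le\tau\log|\zeta|$ for $0<|\zeta|<1$. So the plurisubharmonic function $e$ satisfies condition (ii) of Theorem~\ref{th:main}, and $e\in\F_w$.
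\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:product}]
By Theorem~\ref{th:main}, $\max\{G_{w_1},G_{w_2}\}\in\F_w$. Conversely, let $u\in\F_w$, and let $f_1,f_2$ be marked discs with centres $x_1,x_2$. Let $d$ be a common denominator of the numbers $\tau_l$ of the two discs, and put $U(\zeta_1,\zeta_2)=d\,u(f_1(\zeta_1),f_2(\zeta_2))$.

For $i=1,2$, take a mark $(a_i,k_i/d)$ of $f_i$ and a local biholomorphism $\chi_i$ with $\chi_i(0)=a_i$ and $w_i(f_i(\chi_i(t)))=O(t^{k_i/d})$. For $q$ in a small bidisc, put
$$
v(\zeta,q)=U\big(\chi_1(q_1\zeta^{k_2}),\chi_2(q_2\zeta^{k_1})\big).
$$
If $q_1,q_2>0$, then $v(t,q)\le k_1k_2\log t+O(1)$. Lemma~\ref{lem:lelong} gives $v\le k_1k_2\log|\zeta|$ for all $q$. This means that
$$
U\le\log\big(|\zeta_1-a_1|^{k_1}+|\zeta_2-a_2|^{k_2}\big)+O(1)
$$
near $(a_1,a_2)$. Thus $U\le G_{A_1\times A_2}$, where $A_i$ is the divisor in $\D$ with the multiplicities $d\tau_l$ at the marked points of $f_i$. By \cite[Th.~2.7]{RS}, $G_{A_1\times A_2}=\max\{G_{A_1},G_{A_2}\}$. So $u(x_1,x_2)$ does not exceed the larger of the values of the two discs. By the preceding proof, these values can be made to approach $G_{w_1}(x_1)$ and $G_{w_2}(x_2)$.
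\end{proof}

\section{Examples}

The first two examples, together with Theorem~\ref{th:main}, prove Theorem~\ref{th:sharp}.

\begin{example}
This example is of a familiar type. On $\D$, let
$$
w(z)=\frac{|z|^{k+1}}{1-\log|z|}.
$$
Then $w\in C^k(\D)$ and $\log w$ is subharmonic. We have $(k+1+\eps)\log|z|\in\F_w$ for every $\eps>0$. Hence $G_w\ge(k+1)\log|z|$, and $G_w\notin\F_w$. By \cite{Mi}, an o-minimal structure that is not polynomially bounded defines the exponential function, so it defines $w$.
\end{example}

\begin{example}
A Denjoy--Carleman class that is not quasianalytic contains a non-zero function $a$ on $\R$ with compact support. We may assume that $0$ is the least point of the support. On $\D^n$, $n\ge2$, put $t=\re z_2$ and
$$
\psi(z)=\big(z_1-a(t),\ t\,a(t)^2\big).
$$
Since $a$ is flat at $0$, we have $|a(t)|^\eps\lesssim|t|$ for every $\eps>0$. Therefore
$$
|z_1|^{2+\eps}\lesssim|z_1-a(t)|^{2+\eps}+|a(t)|^{2+\eps}\lesssim|\psi(z)|,
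$$
and $G_{|\psi|}\ge2\log|z_1|$. At the points $(a(t),t,0,\dots,0)$ with $a(t)\ne0$, we get $G_{|\psi|}-\log|\psi|\ge-\log t$. These points accumulate at the origin, so $G_{|\psi|}\notin\F_{|\psi|}$.
\end{example}

\begin{example}
We construct a polynomial weight that satisfies both (A) and (B) and whose singularity is not analytic. The construction is modelled on Zariski's example of a nef and big line bundle that is not semiample, which Koike \cite{Ko} showed to be semipositive.

Let $|\lambda|=1$, with $\lambda$ not a root of unity. On $\C^3$ put $Z_i=z_i^5$ and
$$
w=\sum_{i=1}^3|Z_i|^2+2\re\big(Z_1\bar Z_2+Z_2\bar Z_3+\lambda Z_1\bar Z_3\big)+M|z_1z_2z_3|^2|z|^4 .
$$
On each of the planes $z_i=1$, with remaining coordinates $s,t$, we can write
$$
w=|S_i|^2+|st|^2\Big(M(1+|s|^2+|t|^2)^2+\re\frac{c_i\,s^4\bar t^{\,4}}{\bar s\,t}\Big).
$$
Here the $c_i$ are constants, $S_1=Z_1+Z_2+\bar\lambda Z_3$, $S_2=Z_1+Z_2+Z_3$ and $S_3=\lambda Z_1+Z_2+Z_3$. The last term in the parentheses is of class $C^2$. So for large $M$, the expression in the parentheses is positive and has a plurisubharmonic logarithm for $|s|,|t|<2$. Since $w(\zeta z)=|\zeta|^{10}w(z)$, it follows that $w\ge0$ and $\log w\in\PSH(\C^3)$. On the unit ball, Theorem~\ref{th:main} gives $G_w=\log w+O(1)$ locally.

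Suppose that $w\asymp|F|^{2/k}$ near $0$ for a holomorphic map $F$ and a real number $k>0$. By dilation, we may replace $F$ by its lowest homogeneous part, which has degree $5k$. On the plane $z_3=0$ we have $|F|\asymp|Z_1+Z_2|^k$. So $k$ is an integer, and $F=v_3(Z_1+Z_2)^k$ there for a constant vector $v_3\ne0$. In the same way, $F=v_1(Z_2+Z_3)^k$ on $z_1=0$ and $F=v_2(\lambda Z_1+Z_3)^k$ on $z_2=0$. Comparing these formulas on the three axes, we find $v_3=v_1=v_2$ and $v_3=\lambda^kv_2$, which is impossible. Hence the singularity of $G_w$ is not a multiple of the singularity of any ideal sheaf.
\end{example}

\end{document}
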